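\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reduction}[theorem]{Reduction}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\begin{document}
\title[Dihedral groups of order $6p$]
{A short proof of the Cayley isomorphism theorem for dihedral groups of order $6p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is a DCI-group if any two of its Cayley digraphs that are isomorphic are isomorphic by a group automorphism, and a CI-group if this holds for undirected Cayley graphs.

Dobson, Morris and Spiga proved that the dihedral group of order $6p$, with $p$ prime, is a DCI-group exactly when $p\geq 5$ and a CI-group exactly when $p\geq 3$. We give a short proof that needs no computer and nothing deeper than Babai's criterion and Sylow's theorems. The main point is that two regular dihedral groups of automorphisms of a digraph are conjugate as soon as their rotations can be matched on one half of the vertices.
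\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
For a subset $S$ of a finite group $R$, the \emph{Cayley digraph} $\Cay(R,S)$ has the elements of $R$ as vertices and the pairs $(g,h)$ with $gh^{-1}\in S$ as arcs. We call $R$ a \emph{DCI-group} if $\Cay(R,S)\cong\Cay(R,S')$ always implies that some automorphism of $R$ maps $S$ to $S'$. We call $R$ a \emph{CI-group} if this implication holds whenever $S=S^{-1}$, that is, for undirected graphs.

To complete the study of Frobenius groups of order $6p$ in~\cite{LLP}, Dobson, Morris and Spiga~\cite{DMS} determined which dihedral groups of order $6p$ have these properties. Their proof, in the 2014 version to which we refer, uses a computer for $p\leq 5$. For $p\geq 7$ it calculates with a conjugating permutation in the coordinates of $\Sym(p)\wr\Sym(6)$, in four cases, two of which split again. Some primes were already covered by work of Dobson~\cite{Dobson2002}.

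Much more is now known. Morris~\cite{Morris} treated the dihedral groups of square-free order $2pq$ and $2pqr$, starting from a general theorem on block systems. Kov\'acs and Somlai~\cite{KS} showed that all dihedral groups of square-free order are DCI-groups, using Schur rings and the classification of the primitive groups with a regular cyclic or dihedral subgroup. Dobson and Morris~\cite{DM} gave another proof through the theory of $5/2$-closures. These proofs are long, and their results do not include the group of order $18$.

Our purpose is to prove the whole theorem of~\cite{DMS}, small primes included, by a direct argument that uses none of these results.

\begin{theorem}[Dobson, Morris and Spiga]\label{thm:main}
For a prime $p$, the dihedral group of order $6p$ is a DCI-group precisely when $p\geq 5$, and is a CI-group precisely when $p\geq 3$.
\end{theorem}

As usual, the task is to conjugate one regular dihedral group of automorphisms of a digraph to another. It is known that it suffices to conjugate their rotation subgroups; see Xie, Feng and Kwon~\cite[Lemma~4.1]{XFK}, and compare~\cite[Lemma~8.5]{DM}. Our simplification comes from Lemma~\ref{l:half}, by which it suffices to do so on just \emph{one} of the two orbits of rotations. Thus we have to match three blocks of size $p$ instead of six. We need no coordinates, and we do not have to compare two regular copies of $\Sym(3)$ on the blocks. The other ingredients of the argument for $p\geq 7$ are standard. The initial Sylow reduction is as in~\cite{DMS}; Lemma~\ref{l:link} is a form of Dobson's lemma~\cite[Lemma~2]{Dobson1995}; and the passage to a $p$-group normalized by both regular groups goes back at least to Muzychuk~\cite{Muz} and is also used in~\cite{DM,DMS,KS}. We prove what we need of each.

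Section~\ref{sec:small} gives the two counterexamples. Section~\ref{sec:basic} contains the tools, and Section~\ref{sec:notation} separates the positive assertions into three cases. Section~\ref{sec:I} finishes the proof for all $p\geq 7$, while Sections~\ref{sec:II} and~\ref{sec:III} replace the computer calculations for $p=5$ and $p=3$.

\section{Small groups: the two counterexamples}\label{sec:small}

\begin{lemma}\label{l:small}
The dihedral group of order $12$ is not a CI-group, and the dihedral group of order $18$ is not a DCI-group.
\end{lemma}
\begin{proof}
Let $R$ be the group in question, let $a$ generate its rotation subgroup, and let $b$ be a reflection. If $|R|=12$, then $\Cay(R,\{a^3\})$ and $\Cay(R,\{b\})$ are perfect matchings, but $a^3$ is central and $b$ is not.

If $|R|=18$, we use the classical example on a cyclic group of order $9$, as does~\cite{DMS}. Let $S=\{a,a^4,a^7,a^3\}$ and $S'=\{a,a^4,a^7,a^6\}$. Each of $\Cay(R,S)$ and $\Cay(R,S')$ consists of two copies of the lexicographic product of a directed triangle with itself. An automorphism of $R$ taking $S$ to $S'$ would map $a$ to $a$, $a^4$ or $a^7$, so it would fix $a^3$. But $a^3\notin S'$.
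\end{proof}

\section{Three basic lemmas}\label{sec:basic}
Permutations act on the right. To \emph{fix} a set means to fix it setwise, and the orbits of a permutation are those of the group it generates. We use one direction of Babai's criterion~\cite[Lemma~3.1]{Babai}.

\begin{lemma}\label{l:babai}
Suppose that the regular subgroups of $\Aut(\Cay(R,S))$ isomorphic to $R$ are all conjugate in this group. If $\Cay(R,S')\cong\Cay(R,S)$, then some automorphism of $R$ maps $S$ to $S'$.
\end{lemma}

From now on $\Gamma$ is a finite digraph with vertex set $\Omega$, and $A:=\Aut(\Gamma)$.

\begin{lemma}\label{l:half}
Let $R$ and $T$ be regular dihedral subgroups of $A$ of order $2n\geq 6$, let $c\in R$ and $d\in T$ have order $n$, and let $\alpha\in\Omega$. If some $f\in A$ maps $\alpha^{c^i}$ to $\alpha^{d^i}$ for every $i$, then $R$ and $T$ are conjugate in $A$. In particular, they are conjugate if $c$ and $d$ agree on an orbit of $c$.
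\end{lemma}
\begin{proof}
After replacing $R$ and $c$ by $R^f$ and $c^f$, the permutations $c$ and $d$ agree on $X:=\alpha^{\langle c\rangle}$. The second orbit of each is $Y:=\Omega\setminus X$. Choose $\beta\in Y$, and let $r\in R$ and $t\in T$ be the reflections interchanging $\alpha$ and $\beta$. Both interchange $X$ and $Y$. Let $\gamma$ act as the identity on $X$ and as $rt$ on $Y$. Then
\begin{equation}\label{eq:gamma}
(\beta^{c^i})^\gamma=\alpha^{c^{-i}t}=\alpha^{d^{-i}t}=\beta^{d^i}.
\end{equation}
So $\gamma$ agrees with $c^{-i}d^i\in A$ on $X\cup\{\beta^{c^i}\}$, and with $rt\in A$ on $Y$. Any two vertices lie together in one of these sets, whence $\gamma\in A$.

By~\eqref{eq:gamma}, $c^\gamma=d$. The involutions $r^\gamma$ and $t$ agree on $X$, and therefore also on $Y$. Thus $R^\gamma=\langle d,t\rangle=T$.
\end{proof}

Next let $p$ be a prime, and let $K$ be a subgroup of $A$ whose orbits have length at most $p$. Call these orbits \emph{cells}. Distinct cells $B$ and $B'$ are \emph{linked} if one of $B\times B'$ and $B'\times B$ contains both an arc and a non-arc. This defines a graph on the cells, and by a \emph{component} we mean the union of the cells in a connected component of that graph. An automorphism of $\Gamma$ that permutes the cells also permutes the components.

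\begin{lemma}\label{l:link}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] A permutation of $\Omega$ lies in $A$ if it fixes every cell and acts on each component as an automorphism of the induced subdigraph.
\item[(b)] Let $g\in A$ be a $p$-element fixing every cell in a component $E$. If $g$ fixes one vertex of $E$, then it fixes every vertex of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because cells in different components are not linked. In (b), $g$ acts on each cell in $E$ as the identity or as a $p$-cycle. If it is the identity on $B$ and a $p$-cycle on $B'$, then $\langle K,g\rangle$ is transitive on $B\times B'$ and on $B'\times B$, so $B$ and $B'$ are not linked. The assertion follows by connectedness.
\end{proof}

\section{Notation and a first reduction}\label{sec:notation}
Let $p$ be an odd prime and let $R$ and $T$ be regular dihedral subgroups of $A$ of order $6p$. If $p=3$, assume that $\Gamma$ is undirected. By Lemmas~\ref{l:small} and~\ref{l:babai}, to prove Theorem~\ref{thm:main} it remains to show that $R$ and $T$ are conjugate in $A$. We are free to replace $T$ by an $A$-conjugate, carrying its named elements along.

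Choose $x\in R$ and $y\in T$ of order $p$. Then $\langle x\rangle$ is normal in $R$, and $R/\langle x\rangle\cong\Sym(3)$ permutes the six orbits of $x$ regularly. The same is true of $y$ and $T$.

After a conjugation, the Sylow $p$-subgroups of $R$ and $T$ lie in one Sylow $p$-subgroup $P$ of $A$. The orbit lengths of $P$ are nontrivial powers of $p$. If they all equal $p$, which is forced when $p\geq 7$, then $x$ and $y$ have the same orbits. This gives the following division.

\begin{reduction}\label{red}
It is enough to consider three cases:
\begin{enumerate}
\item[I.] $p\geq 5$, and $x$ and $y$ have the same orbits;
\item[II.] $p=5$, and $P$ has two orbits, of lengths $5$ and $25$;
\item[III.] $p=3$, and $\Gamma$ is undirected.
\end{enumerate}
\end{reduction}

The group $P$ plays no role in Case~I. Cases~I and~III share one observation.

\begin{lemma}\label{l:dichotomy}
Take the orbits of $x$ as cells, and let $X$ be an orbit of the rotation subgroup of $R$. Either $X$ lies in one component, or each component contains at most one cell inside $X$ and at most one cell outside $X$.
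\end{lemma}
\begin{proof}
The group $R$ permutes the components. Its rotations permute the three cells in $X$ cyclically, so if two of these cells lie in one component then all three do. Its reflections interchange $X$ and $\Omega\setminus X$.
\end{proof}

\section{Case I: $x$ and $y$ have the same orbits}\label{sec:I}
Take the common orbits as cells. Let $M$ consist of the elements of $A$ fixing every cell, and let $V$ consist of the permutations of $\Omega$ that act on each component as a power of $x$, the exponent depending on the component. By Lemma~\ref{l:link}(a), $V\leq M$. In fact $V$ is a Sylow $p$-subgroup of $M$. For if $g$ lies in a $p$-subgroup of $M$ containing $V$, then on any given cell $g$ agrees with some $x^j$, and Lemma~\ref{l:link}(b) applied to $gx^{-j}$ shows that it does so on the whole component.

Conjugating $T$ by an element of $M$, we may assume that $y\in V$. On each component $y$ is now a nontrivial power of $x$, so $y$ can replace $x$ in the definition of $V$. Hence both $R$ and $T$ normalize $V$. Choose $u\in R$ and $v\in T$ of order $3$. Conjugating $T$ by an element of $\norm{A}{V}$, which keeps $y$ in $V$, we may assume that $\langle u,v\rangle$ is a $3$-group.

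This $3$-group has two orbits of length $3$ on the cells. Let $\{B_0,B_1,B_2\}$ be one of them, let $X$ be its union, and let $E_i$ be the component containing $B_i$. Replacing $v$ and $y$ by suitable powers, and numbering the cells appropriately, we have
\[
B_i=B_0^{u^i}=B_0^{v^i}\quad(i=0,1,2),\qquad y=x\ \text{ on }E_0.
\]
The elements $c:=xu$ and $d:=yv$ have order $3p$, and $X$ is an orbit of $c$.

Suppose that $X\subseteq E_0$. Then $u^{-1}v$ commutes with $x=y$ on $X$ and fixes each $B_i$, so it acts on $B_i$ as a power of the $p$-cycle induced by $x$. Being a $3$-element, it is trivial on $X$. Thus $c$ and $d$ agree on $X$, and Lemma~\ref{l:half} applies.

Otherwise, by Lemma~\ref{l:dichotomy}, the $E_i$ are distinct and each consists of $B_i$ and at most one other cell. The automorphism $u^{-i}v^i$ permutes the cells and fixes $B_i$, so it fixes $E_i$ and each cell in $E_i$. Let $f$ act as $u^{-i}v^i$ on $E_i$ for $i=0,1,2$, and as the identity elsewhere. By Lemma~\ref{l:link}(a), $f\in A$. For $\alpha\in B_0$ and every $k$,
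\[
(\alpha^{c^k})^f=(\alpha^{x^ku^k})^f=\alpha^{x^kv^k}=\alpha^{y^kv^k}=\alpha^{d^k},
\]
and Lemma~\ref{l:half} applies again. This settles Case~I, and with it all primes $p\geq 7$.

\section{Case II: $p=5$ and $P$ has an orbit of length $25$}\label{sec:II}
We show that some element of $A$ maps the orbits of $x$ to those of $y$, so that a conjugation brings us to Case~I.

Let $\Delta$ and $\Sigma$ be the orbits of $P$ of lengths $5$ and $25$, and let $Q$ be the kernel of the action of $P$ on $\Delta$. Then $|P:Q|=5$ and $P=Q\langle x\rangle$. Replacing $y$ by a power, we may assume that $Qy=Qx$.

Suppose first that $Q$ is transitive on $\Sigma$. Then $P$ is transitive on $\Delta\times\Sigma$. Passing to the complement of $\Gamma$ if necessary, which does not change $A$, we may assume that no arc leaves $\Delta$. The images of $\Delta$ under $R$ are the orbits of $x$, so $\Gamma$ is the disjoint union of the subdigraphs induced on these orbits, each isomorphic to the one induced on $\Delta$. The same holds for the orbits of $y$, so the required automorphism exists.

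We may therefore suppose that $Q$ has five orbits $O_i=O_0^{x^i}$ $(0\leq i\leq 4)$ on $\Sigma$, each of length $5$. Take the orbits of $Q$ on $\Omega$ as cells. A singleton cell in $\Delta$ is not linked to any $O_i$. Since $x$ permutes the $O_i$ in a cycle of prime length, either each $O_i$ is a component or $\Sigma$ is a component.

If each $O_i$ is a component, let $f$ act as $x^{-i}y^i\in Q$ on $O_i$ and as the identity on $\Delta$. Then $f\in A$ by Lemma~\ref{l:link}(a). It maps $\omega^{x^i}$ to $\omega^{y^i}$ for all $\omega\in O_0$, so it is the required automorphism.

If $\Sigma$ is a component, then $Q$ is semiregular on $\Sigma$ by Lemma~\ref{l:link}(b). Hence $Q=\langle z\rangle$ has order $5$, $P=\langle x\rangle\times\langle z\rangle$, and $y=xz^m$ for some $m$. We show that $y=x$.

Every element of $H:=\langle R,z\rangle$ centralizes or inverts $x$, so $H$ permutes the six orbits of $x$. On these, $z$ induces a $5$-cycle, and a reflection of $R$ induces a product of three transpositions. Apply the Frattini argument to the subgroup of index $2$ in $H$ that induces even permutations, of which $P$ is a Sylow $5$-subgroup. We obtain $g\in\norm{H}{P}$ inducing an odd permutation. This $g$ fixes $\Delta$, so $z^g=z^k$ for some $k$. It therefore acts on the five orbits of $x$ in $\Sigma$ as an affine map $j\mapsto kj+\ell$ of $\mathbb{Z}_5$, and such a map is odd only when $k=\pm2$. Consequently $g^2$ centralizes $x$ and inverts $z$.

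By symmetry there is $h\in\norm{A}{P}$ such that $h^2$ centralizes $y$ and inverts $z$. Conjugation by $g^2h^2$ fixes $z$ and maps $y$ to $yz^{2m}$. This automorphism of $P$ cannot have order $5$, because $P$ is an abelian Sylow $5$-subgroup of $A$ and so $5\nmid|\norm{A}{P}:\cent{A}{P}|$. Hence $z^m=1$ and $y=x$.

\section{Case III: $p=3$ and $\Gamma$ is undirected}\label{sec:III}
Let $c\in R$ and $d\in T$ have order $9$. Both lie in $P$, so $c$, $d$ and $P$ have the same two orbits $X$ and $Y$. A transitive $3$-group of degree $9$ has blocks of size $3$, and here these must be the orbits of $\langle c^3\rangle=\langle x\rangle$. Take these six orbits as cells. The group that $P$ induces on the cells is contained in $\mathbb{Z}_3\times\mathbb{Z}_3$, so the kernel $K$ of this action contains all cubes and commutators of elements of $P$. Replacing $d$ by $d^{-1}$ if necessary, we may assume that $c$ and $d$ induce the same $3$-cycle on the cells in $X$.

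Suppose that $X$ lies in a component $E$. As $c$ fixes $E$, either $E=X$ or $E=\Omega$. We claim that $c^{-1}d$ fixes every cell in $E$. If not, then $E=\Omega$ and $cd$ fixes the cells in $Y$. By Lemma~\ref{l:link}(b), $K$ is semiregular, so it has order $3$ and is central in $P$. It follows that
\[
(gh)^3=g^3h^3[h,g]^3=g^3h^3\qquad\text{for all }g,h\in P.
\]
Each of $c^{-1}d$ and $cd$ fixes a cell, so its cube is an element of $K$ with a fixed vertex, and is trivial. Thus $c^{-3}d^3=c^3d^3=1$, contradicting $c^6\neq1$. This proves the claim. Now $c^{-1}d$ agrees with some $c^{3j}$ at a vertex of $X$, and hence on all of $X$ by Lemma~\ref{l:link}(b). So $d$ agrees on $X$ with the element $c^{1+3j}$ of order $9$, and Lemma~\ref{l:half} applies.

Otherwise, by Lemma~\ref{l:dichotomy}, the component containing a cell $B\subseteq X$ is either $B$ or $B\cup B'$, where $B'\subseteq Y$ is a cell linked to $B$. Since $\Gamma$ is undirected and invariant under $x$, every cell induces a complete or an edgeless graph; we may ignore loops, which occur at all vertices or at none. Moreover, the edges between $B$ and $B'$ form a regular bipartite graph of valency $1$ or $2$, that is, a perfect matching or the bipartite complement of one. Every permutation of $B$ therefore extends, along this matching if $B'$ is present, to an automorphism of its component. By Lemma~\ref{l:link}(a), every permutation of $X$ fixing its three cells extends to an element of $A$. For $\alpha\in X$, the map $\alpha^{c^i}\mapsto\alpha^{d^i}$ is such a permutation. Lemma~\ref{l:half} now shows that $R$ and $T$ are conjugate in $A$, and Theorem~\ref{thm:main} is proved.\qed

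\end{document}
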